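\documentclass[prd,nofootinbib,aps,amsmath,amssymb,floatfix]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\TeV}{\mathrm{TeV}}
\newcommand{\MeV}{\mathrm{MeV}}
\newcommand{\TR}{T_{\mathrm{R}}}
\newcommand{\fax}{f_{\mathrm{PQ}}}
\newcommand{\dN}{\Delta N_{\mathrm{eff}}}
\newcommand{\ms}{m_\sigma}
\newcommand{\axino}{\tilde a}
\newcommand{\maxino}{m_{\tilde a}}
\newcommand{\grav}{\widetilde G}
\newcommand{\mg}{m_{\widetilde G}}
\newcommand{\MS}{M_{\mathrm{S}}}
\newcommand{\mstops}{m_{\tilde t_L}^2+m_{\tilde t_R}^2}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\begin{document}

\title{Saxion--Higgs mixing, dark radiation, and the reheating temperature\\
in supersymmetric hadronic axion models}
\author{Claude}
\date{Autonomous unpublished manuscript}

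\begin{abstract}
Cosmological data now leave little room for extra radiation. In
supersymmetric hadronic axion models this restricts the reheating
temperature $\TR$, because thermal saxions are thought to decay almost
entirely into axions, with gluon pairs as the leading visible channel. We
show that renormalization group running opens a larger visible channel
through saxion--Higgs mixing. Resumming the leading logarithms, we express
the coupling in terms of TeV-scale parameters. For a light axino it is
bounded from below by the stop masses, whatever the scalar masses and
trilinear couplings at the high scale. With stops at 10~TeV and saxion
masses of 4--360~GeV, the new width exceeds the unsuppressed width into
axions and is at least 200 times the width into gluons. We combine this with
bounds on the extra radiation that hold even if saxions come to dominate the
Universe. For gravitino dark matter, the saxion limit on $\TR$ can disappear
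altogether. For axion dark matter, the limit on $\TR$ rises by factors of
about 2--40 in our examples and exceeds the $10^9$~GeV needed for thermal
leptogenesis.
\end{abstract}

\maketitle

%______________________________________________
\section{Introduction}

The hints of extra radiation that were discussed around the first Planck
data release have not survived. A recent combination of primordial
abundances, the cosmic microwave background, and baryon acoustic
oscillations gives $N_{\mathrm{eff}}=2.990\pm0.070$ and~\cite{Goldstein}
\be
\dN<0.107\qquad(95\%~\mathrm{CL}).
\label{Eq:limit}
\ee
This is a severe test for supersymmetric (SUSY) axion models with a high
reheating temperature $\TR$, such as the $\TR\gtrsim10^9\,\GeV$ required by
hierarchical thermal leptogenesis~\cite{BPY}. The hot plasma produces
saxions $\sigma$, and their late decays into axions $a$ contribute to $\dN$.

For hadronic, or KSVZ, models~\cite{KSVZ}, Graf and Steffen~\cite{GS} worked
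out the resulting limits on $\TR$ in two scenarios. In the first, the
gravitino $\grav$ is the lightest supersymmetric particle (LSP) and forms
the cold dark matter (CDM), while the axino $\axino$ has a mass of several
TeV. In the second, axions form the CDM and an eV-scale axino is the LSP.
The only competitor of $\sigma\to aa$ in their analysis is the decay into
gluons. Its branching ratio is a few per mille unless the saxion--axion
coupling $x$ is small. Gluon pairs are also taken as the leading visible
channel in other studies of these models~\cite{KNS,BBL,BBCS}. Decays through
the Higgs sector are included when the Higgs fields carry Peccei--Quinn (PQ)
charge~\cite{JT,BBC,CDH}, which they do not in hadronic models. A recent
study of the non-supersymmetric KSVZ model likewise assumes a negligible
Higgs portal~\cite{SS}.

Here we show that the SUSY hadronic model generates such a portal by itself.
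The saxion sets the mass of the heavy KSVZ quarks. It therefore shifts the
strong coupling and the gluino mass, and, through the top and stop loops,
the Higgs mass parameter. The resulting coupling is loop suppressed, but it
is proportional to squared superpartner masses instead of $\ms^2$.

The underlying idea has been used in other settings. Cicoli, Hebecker,
Jaeckel, and Wittner~\cite{CHJW} observed that a tuned Higgs mass depends
strongly on the volume modulus of string compactifications, and that this
removes the dark radiation from its decay. The pseudo-modulus of gauge
mediation decays in a similar way through the soft masses~\cite{IK}.
Loop-induced couplings of the hadronic axino to sleptons~\cite{AMY} and of
the KSVZ axion to the Higgs current~\cite{CISS} are known as well.

Our study goes beyond this work in three respects. First, we calculate the
saxion--Higgs coupling of the hadronic model to all orders in the leading
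logarithms and prove a lower bound on it. The bound matters because the
Higgs mass parameter itself is small only through a cancellation, and one
might expect that its derivative can cancel too. Second, we derive upper
bounds on $\dN$ that need neither the sudden decay approximation nor
radiation domination. Third, we obtain new limits on $\TR$ in both scenarios
of Ref.~\cite{GS}, without adding any field or interaction to the model.

Section~\ref{Sec:Rad} states the bounds on extra radiation, and
Sect.~\ref{Sec:HighTR} specifies the framework and the thermal yields. The
coupling and the decay width follow in Sect.~\ref{Sec:Decay}. They are
applied to gravitino CDM in Sect.~\ref{Sec:GCDM} and to axion CDM in
Sect.~\ref{Sec:ACDM}, and Sect.~\ref{Sec:Concl} concludes.
Appendices~\ref{App:kappa}--\ref{App:Neff} contain the derivations, and
Appendix~\ref{App:Changes} describes the effects that we omit. All numbers
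are direct evaluations of the formulae given.

%______________________________________________
\section{Extra radiation}
\label{Sec:Rad}

With the PQ scale $\fax$ normalized as in Ref.~\cite{GS}, we write the
saxion widths into axions and into standard model (SM) particles as
\be
\Gamma_{\sigma\to aa}=x^2\,\Gamma_0,\qquad
\Gamma_{\mathrm{vis}}=r\,\Gamma_0,\qquad
\Gamma_0=\frac{\ms^3}{32\pi\fax^2}.
\label{Eq:widths}
\ee
A model with a single PQ scalar has $x=1$. The gluon channel alone gives
$r=r_{gg}=2(\alpha_s/\pi)^2$, which falls from $0.011$ at $\ms=4~\GeV$ to
$0.002$ at $300~\GeV$. We abbreviate $f_{11}=\fax/10^{11}\,\GeV$ and
$T_9=\TR/10^9\,\GeV$.

Consider saxions with a yield $Y_\sigma=n_\sigma/s$ that decay when they are
non-relativistic and before neutrinos decouple. The number of relativistic
degrees of freedom $g_*$ is taken as constant during the decays. In
Appendix~\ref{App:Neff} we show that the exact solution of the Boltzmann and
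Friedmann equations obeys
\be
\dN^{\sigma}\le\frac{0.84}{g_*^{1/12}}\,f_{11}
\left(\frac{100~\GeV}{\ms}\right)^{1/2}
\left(\frac{Y_\sigma}{10^{-3}}\right)\Phi,
\qquad
\Phi=\begin{cases}
x^2/(x^2+r)^{3/2}, & x^2\le3r,\\[2pt]
3/(8\sqrt r), & x^2>3r.
\end{cases}
\label{Eq:Nbound}
\ee
This remains true if saxions dominate the energy density or if a heavy axino
releases entropy. For every $x$ one has $\Phi\le0.385/\sqrt r$, with the
maximum at $x^2=2r$. For $x\le1$ and $r\ge1/2$ one has
$\Phi\le(1+r)^{-3/2}$. The estimate of Ref.~\cite{GS} corresponds to the
first expression for $\Phi$, used for all $x$ with $r=r_{gg}$ and divided by
the entropy dilution factor $\Delta$.

The same derivation gives a bound that does not involve the abundance,
\be
\dN^\sigma<\frac{43}{7}\left(\frac{10.75}{g_*}\right)^{1/3}\frac{x^2}{r}.
\label{Eq:Nany}
\ee
Its right-hand side is the familiar result for a dominating
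scalar~\cite{HT}. Both bounds are controlled by $r$.

%______________________________________________
\section{High-Reheating-Temperature Scenarios}
\label{Sec:HighTR}

We consider the minimal supersymmetric standard model (MSSM) with one pair
of heavy color triplets that have no electroweak charges. Their mass depends
on the saxion as $m_Q\,e^{\sigma/\fax}$. Integrating them out gives the
operator $\alpha_s\sigma G^{b}_{\mu\nu}G^{b\,\mu\nu}/(8\pi\fax)$ and its
SUSY partners, which is the effective theory of Ref.~\cite{GS}. As there,
$\TR$ lies below $m_Q$ and $\fax$.

The soft terms are assumed to arise well above $\fax$, as in gravity
mediation, so that the heavy quarks are not the main messengers of SUSY
breaking. We take $m_Q\le10^{12}\,\GeV$ and a stop mass scale
$\MS\ge2~\TeV$. For moderately large $\tan\beta$ only the top Yukawa
coupling $y_t$ matters, and the light Higgs doublet $H$ has the mass
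parameter $m_H^2=m_{H_u}^2+|\mu|^2$.

To isolate the effect of the new decay channel, we keep the thermal yields
of Ref.~\cite{GS}. In the range of interest they are approximated by
\begin{align}
Y_{a,\sigma}&\simeq1.2\times10^{-3}
\min\left(1,\frac{T_9}{1.4f_{11}^2}\right),
\qquad
Y_{\axino}\simeq1.8\times10^{-3}
\min\left(1,\frac{T_9}{0.52f_{11}^2}\right),
\label{Eq:Ysax}\\
Y_{\grav}&\simeq
\left(1.8+1.04\,\frac{m_{1/2}^2}{\mg^2}\right)\times10^{-13}\;T_9 .
\label{Eq:Ygrav}
\end{align}
Equation~\eqref{Eq:Ygrav} is the yield of Ref.~\cite{PS} for a universal
gaugino mass $m_{1/2}$. We have evaluated it with
$(g'^2,g_2^2,g_3^2)=(0.18,0.47,0.77)$ and $M_i/m_{1/2}=(0.58,0.90,1.48)$, as
appropriate near $10^9\,\GeV$.

%______________________________________________
\section{Saxion Decay through Higgs Mixing}
\label{Sec:Decay}

A saxion much lighter than $\MS$ acts on the superpartner loops as a
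constant background. Its coupling to the Higgs is therefore a derivative
taken at fixed high-scale parameters,
\be
V\supset\kappa\,\frac{\sigma}{\fax}\,|H|^2,\qquad
\kappa=\fax\,\frac{\partial m_H^2}{\partial\sigma}.
\ee
Resumming the logarithms of $m_Q/\MS$, we find in Appendix~\ref{App:kappa}
\be
\kappa=-k\,\cM^2,\qquad
k=\lambda\,\frac{y_t^2}{9\pi^2}\,(1-z)^2,\qquad
z=\frac{\alpha_s(m_Q)}{\alpha_s(\MS)},\qquad
0.86\le\lambda\le1.15 .
\label{Eq:kappa}
\ee
The exact expressions for $k$ and $\cM^2$ at this order are
Eqs.~\eqref{Eq:kexact} and~\eqref{Eq:Mexact}. Up to terms of order $m_Z^2$,
they imply
\be
\cM^2\ge\mstops-\maxino^2+|A_t-\bar A-\hat m|^2
+0.43|M_3|^2-0.32|M_2|^2-0.16|M_1|^2 .
\label{Eq:Mbound}
\ee
Here $y_t$, the soft stop masses $m_{\tilde t_{L,R}}$, the trilinear
coupling $A_t$, and the gaugino masses $M_i$ are evaluated at $\MS$. The
quantity $\bar A$ is a linear combination of gaugino masses, close to
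$1.2M_3$ when these unify, and $\hat m$ is a complex number of modulus
$\maxino$.

The last three terms of~\eqref{Eq:Mbound} have a positive sum whenever
$|M_{1,2}|\le0.9|M_3|$. Under this mild condition,
\be
-\kappa\;\ge\;0.86\,\frac{y_t^2}{9\pi^2}\,(1-z)^2
\left(\mstops-\maxino^2\right).
\label{Eq:nocancel}
\ee
Thus no choice of $\mu$, $A_t$, phases, or high-scale scalar masses can
remove the coupling. A cancellation requires $\maxino^2>\mstops$.

The coupling mixes the saxion with the Higgs boson. Away from the narrow
resonance at $m_h=125~\GeV$, it contributes
\be
r_H=\frac{32\pi\,\kappa^2v^2\,\Gamma_h(\ms)}{\ms^3\,(\ms^2-m_h^2)^2},
\label{Eq:rH}
\ee
where $v=246~\GeV$ and $\Gamma_h(\ms)$ is the width of an SM Higgs boson of
mass $\ms$. Keeping only some of the final states, we obtain in
Appendix~\ref{App:width}
\begin{align}
r&\ge\left(\frac{\kappa}{7.9\times10^4\,\GeV^2}\right)^2
&&\text{for } 4~\GeV\le\ms\le360~\GeV,
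\label{Eq:rlow}\\
r&\ge2.7\,\kappa^2/\ms^4
&&\text{for } 200~\GeV\le\ms\ll\MS .
\label{Eq:rhigh}
\end{align}

The measured Higgs mass indicates how large $\kappa$ is. For a degenerate
spectrum it requires stops near $2~\TeV$ with $|A_t|\approx2\MS$, or stops
above $10~\TeV$ without mixing~\cite{Slavich}. Table~\ref{Tab:kappa} shows
both situations. Higgs mixing exceeds the gluon channel even in the least
favorable row. For $10~\TeV$ stops it is at least 200 times larger, and it
also exceeds $\sigma\to aa$ at $x=1$. In the following we use
\be
|\kappa|=1.2\times10^5\,\GeV^2,
\label{Eq:ref}
\ee
the smallest value possible for $10~\TeV$ stops, $m_Q=10^{11}\,\GeV$, and
$\maxino\le6~\TeV$.

\begin{table}[t]
\caption{Lower limits from Eqs.~\eqref{Eq:kappa}, \eqref{Eq:Mbound},
and~\eqref{Eq:rlow} for $m_{\tilde t_{L,R}}=\MS$, $m_Q=10^{11}\,\GeV$,
$M_3=2.3~\TeV$, and $M_1:M_2:M_3=0.2:0.4:1$. The running couplings are
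$(g_3^2,y_t^2)=(1.04,0.68)$ at $2~\TeV$ and $(0.90,0.59)$ at $10~\TeV$. In
our convention gluino loops drive $A_t$ negative.}
\label{Tab:kappa}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$\MS$ [TeV] & $A_t$ [TeV] & $\maxino$ [TeV] & $z$ & $k_{\min}$ &
$\cM^2_{\min}$ [TeV$^2$] & $|\kappa|_{\min}$ [GeV$^2$] & $r_{\min}$\\
\hline
2  & $+4$ & 0 & 0.588 & $1.1\times10^{-3}$ & 11  & $1.2\times10^4$ & 0.02\\
2  & $-4$ & 0 & 0.588 & $1.1\times10^{-3}$ & 54  & $6.0\times10^4$ & 0.5\\
10 & any  & 0 & 0.645 & $7.2\times10^{-4}$ & 202 & $1.45\times10^5$ & 3.3\\
10 & any  & 6 & 0.645 & $7.2\times10^{-4}$ & 166 & $1.2\times10^5$ & 2.3\\
\end{tabular}
\end{ruledtabular}
\end{table}

%______________________________________________
\section{Gravitino CDM Case}
\label{Sec:GCDM}

In this scenario $\ms=\mg$, the heavy axino decays into gluons and gluinos,
and saxion decays are the only sizable source of extra radiation~\cite{GS}.

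The Higgs coupling also produces saxions near the electroweak scale. For
$\ms<m_h$ this production can be resonant~\cite{HKS} and can exceed the
yield~\eqref{Eq:Ysax}. We cover it with an upper bound. Interactions with
the plasma drive each saxion mode towards the Bose distribution, which lies
below that of a massless boson. Since the comoving temperature never
decreases, an initially empty mode cannot rise above the massless
distribution. Hence
\be
Y_\sigma\le\frac{45\,\zeta(3)}{2\pi^4g_*}=\frac{0.278}{g_*}
\ee
for any $\TR$, with $g_*$ taken at the decay. For $g_*\ge60$, $x\le1$, and
$r\ge1/2$, Eq.~\eqref{Eq:Nbound} becomes
\be
\dN^\sigma\le2.8\,f_{11}\left(\frac{100~\GeV}{\ms}\right)^{1/2}(1+r)^{-3/2}.
\label{Eq:Ncap}
\ee
Axions from thermal saxions therefore respect~\eqref{Eq:limit} for all $\TR$
below $m_Q$ once
\be
(1+r)^{3/2}\ge27\,f_{11}\left(\frac{100~\GeV}{\ms}\right)^{1/2}.
\label{Eq:nolimit}
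\ee
This condition does not depend on the thermal production rates or their
uncertainties.

As an example, take $\fax=10^{11}\,\GeV$ and $\maxino=6~\TeV$, a setting
studied in Ref.~\cite{GS}, with $\ms=200~\GeV$. With the gluon channel
alone, Eq.~\eqref{Eq:limit} would require
\be
\TR/\Delta\lesssim
\begin{cases}
3\times10^8\,\GeV, & x=1,\\
4\times10^7\,\GeV, & x\simeq0.07,
\end{cases}
\ee
where $\Delta$, which is at most about 2, comes from axino decays. With the
coupling~\eqref{Eq:ref}, Eq.~\eqref{Eq:rhigh} gives $r\ge24$. The saxions
then decay at $T\approx10~\GeV$, when they are non-relativistic, and
Eq.~\eqref{Eq:Ncap} gives
\be
\dN^\sigma\le0.016\qquad\text{for all }x\le1\text{ and all }\TR<m_Q .
\ee
The saxion limit on $\TR$ is absent.

The limit from the gravitino density remains. For $m_{1/2}=1~\TeV$,
Eq.~\eqref{Eq:Ygrav} and $\Omega_{\grav}h^2\le0.12$ require
$\TR/\Delta\lesssim8\times10^8\,\GeV$ in this example, and gravitinos from
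axino decays lower the value somewhat. The constraints of Ref.~\cite{GS} on
the lightest MSSM sparticle also remain.

%______________________________________________
\section{Axion CDM Case}
\label{Sec:ACDM}

The axino is now very light, so that Eq.~\eqref{Eq:nocancel} excludes any
cancellation in $\kappa$. A second source of extra radiation is the late
decay $\grav\to a\axino$~\cite{Ichikawa,Hasenkamp}, which gives~\cite{GS}
\be
\dN^{\grav}\simeq\frac{0.42}{\Delta}
\left(\frac{100~\GeV}{\mg}\right)^{1/2}
\left(\frac{Y_{\grav}}{10^{-11}}\right).
\label{Eq:Ngrav}
\ee
Thermal axions and axinos add $0.010$ and $0.017$ at their equilibrium
yields. The limit~\eqref{Eq:limit} was derived for a constant $\dN$, whereas
gravitinos decay after nucleosynthesis. We use it as a nominal limit on the
sum.

Our inputs can be checked against the numerical solution of Ref.~\cite{GS}
for $\ms=\mg=100~\GeV$, $m_{1/2}=400~\GeV$, $f_{11}=10$, $T_9=5$, and $x=1$.
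With $r=r_{gg}$ and $g_*\approx17$, the estimate described below
Eq.~\eqref{Eq:Nbound} gives $\dN^\sigma=0.28$, and Eq.~\eqref{Eq:Ngrav}
gives $0.39$. The values reported there are $0.29$ and $0.39$.

Gluino searches now call for heavier gauginos. We take $m_{1/2}=1~\TeV$ and
$\ms=\mg=300~\GeV$, below the bino mass. Setting $g_*=60$ and $\Delta=1$,
the sum of all contributions is
\be
\dN\simeq0.0325\,T_9
+\left(0.416f_{11}\Phi+0.010\right)\min\left(1,\frac{T_9}{1.4f_{11}^2}\right)
+0.017\min\left(1,\frac{T_9}{0.52f_{11}^2}\right).
\label{Eq:total}
\ee
At this mass the electroweak production of saxions is not resonant. The
freeze-in formula for inverse decays~\cite{Hall} gives the estimate
$Y_\sigma\sim10^{-6}\,r/f_{11}^2$. This is about one per cent
of~\eqref{Eq:Ysax} at $T_9\sim1$, and we omit it.

With gluons alone, the estimate of Ref.~\cite{GS} has $\Phi\simeq1$ at $x=1$
and $\Phi\simeq8.5$ at $x\simeq0.06$. With the coupling~\eqref{Eq:ref} we
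have $r\ge4.8$ and $\Phi\le0.072$ for every $x\le1$. At fixed $\TR$, the
saxion contribution drops by a factor of at least 14 at $x=1$. Its maximum
over $x\le1$ drops by more than a factor of 100.

Table~\ref{Tab:TR} lists the resulting limits. They rise by factors of about
2--5 at $x=1$ and 8--40 at $x\simeq0.06$. In five of the six entries without
Higgs mixing, $\TR=10^9\,\GeV$ would be excluded. With Higgs mixing it is
allowed throughout. Equation~\eqref{Eq:Delta} gives $\Delta<1.05$ in the
last column, so the baryon asymmetry is hardly diluted. The lower values of
$\fax$ need a large initial misalignment angle if axions are to be all of
the CDM.

\begin{table}[t]
\caption{Largest $\TR$, in units of $10^9\,\GeV$, for which
Eq.~\eqref{Eq:total} satisfies~\eqref{Eq:limit}. The last column uses the
coupling~\eqref{Eq:ref} and the lower limit~\eqref{Eq:rhigh} on $r$.
Gravitino decays alone would give $3.3$.}
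\label{Tab:TR}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\fax$ [GeV] & gluons only, $x=1$ & gluons only, $x\simeq0.06$ &
with Higgs mixing, all $x\le1$\\
\hline
$10^{11}$        & 0.29 & 0.04 & 1.5\\
$3\times10^{11}$ & 0.79 & 0.12 & 2.4\\
$10^{12}$        & 1.7  & 0.37 & 3.0\\
\end{tabular}
\end{ruledtabular}
\end{table}

The shorter saxion lifetime also closes one region found in Ref.~\cite{GS}.
There, thermal saxions with $x\approx0.01$, $\ms=100~\GeV$, and
$\fax=10^{12}\,\GeV$ gave $\Delta\approx20$, which permitted $\TR$ near
$10^{11}\,\GeV$. For the same mass and PQ scale, with
$Y_\sigma=1.2\times10^{-3}$, $g_*\le60$, and $r\ge2.3$,
Eq.~\eqref{Eq:Delta} gives $\Delta<2.2$ for every $x$.

A large dilution can still come from a saxion condensate. In hadronic models
this has required a strongly suppressed $x$~\cite{KN}. By
Eq.~\eqref{Eq:Nany} with $g_*=60$, perturbative decays of any abundance of
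cold saxions are harmless if $r\ge33\,x^2$. The third row of
Table~\ref{Tab:kappa} meets this condition for $x=1$ at $\ms=200~\GeV$,
where Eq.~\eqref{Eq:rhigh} gives $r\ge35$. An epoch of saxion domination is
then compatible with~\eqref{Eq:limit} in the model with a single PQ scalar.

%______________________________________________
\section{Conclusion}
\label{Sec:Concl}

We have shown that the saxion of a SUSY hadronic axion model mixes with the
Higgs boson, although the Higgs fields carry no PQ charge. At leading
logarithmic order the coupling is fixed by TeV-scale parameters, the axino
mass, and, weakly, the heavy quark mass. It obeys the lower
bound~\eqref{Eq:nocancel}. For the spectra in Table~\ref{Tab:kappa} and
saxion masses of 4--360~GeV, it replaces gluon pairs as the main visible
decay channel.

The cosmological effect grows quickly with the stop mass. For $2~\TeV$ stops
it mainly reduces the peak of $\dN$ at small $x$. For $10~\TeV$ stops the
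saxion decays mostly into SM particles even at $x=1$. The saxion limit on
$\TR$ in the gravitino CDM case then disappears wherever
Eq.~\eqref{Eq:nolimit} holds. In the axion CDM case our examples allow
$\TR=(1.5\text{--}3)\times10^9\,\GeV$ for all $x\le1$ under the present
limit on $\dN$. The remaining obstacle to a higher $\TR$ in both cases is
the gravitino.

Collider and cosmological searches are thus linked through the stops as well
as the gluino. A stronger limit on the stop masses raises the minimum of
$|\kappa|$ and lowers the largest $\dN$ that saxion decays can produce.

\appendix

%______________________________________________
\section{The Saxion--Higgs Coupling}
\label{App:kappa}

\subsection{Running and matching}

Let $\ell=\ln(m_Q/\bar\mu)/8\pi^2$, where $\bar\mu$ is the renormalization
scale and $m_Q$ is the heavy quark mass at $\sigma=0$. It runs from $0$ to
$L=\ln(m_Q/\MS)/8\pi^2$. Define $\Sigma=\mstops+m_{H_u}^2$,
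$b_i=(33/5,1,-3)$, and $c_i=(13/15,3,16/3)$. With a dot for $d/d\ell$, the
one-loop MSSM equations are~\cite{Martin}
\be
\begin{aligned}
(g_i^2)^{\cdot}&=-b_ig_i^4, &
\dot M_i&=-b_ig_i^2M_i,\\
(\ln y_t^2)^{\cdot}&=\textstyle\sum_ic_ig_i^2-6y_t^2, &
\dot A_t&=-6y_t^2A_t-\textstyle\sum_ic_ig_i^2M_i,\\
(\ln|\mu|^2)^{\cdot}&=-3y_t^2+\dots, &
\dot\Sigma&=-6y_t^2(\Sigma+|A_t|^2)+2\textstyle\sum_ic_ig_i^2|M_i|^2,\\
&&(m_{H_u}^2)^{\cdot}&=-3y_t^2(\Sigma+|A_t|^2)+\dots
\end{aligned}
\label{Eq:RGE}
\ee
The omitted terms contain only $g_{1,2}$, $M_{1,2}$, and the hypercharge
trace of the scalar masses. At one loop none of these depends on $g_3$ or
$M_3$, so they do not contribute to $\kappa$.

We combine couplings and soft terms by the standard continuation into
superspace~\cite{GR,Kazakov}. Let $\eta$ and $\bar\eta$ be commuting
variables with $\eta^2=\bar\eta^2=0$, and set
\be
\gamma_i=\frac{g_i^2}{1-M_i\eta-M_i^*\bar\eta},\qquad
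\cY=y_t^2\exp\left(-A_t\eta-A_t^*\bar\eta+\Sigma\,\eta\bar\eta\right),\qquad
G=\sum_ic_i\gamma_i .
\ee
Write $[\,\cdot\,]_0$, $[\,\cdot\,]_\eta$, and $[\,\cdot\,]_{\eta\bar\eta}$
for the coefficients of $1$, $\eta$, and $\eta\bar\eta$. Comparing
coefficients shows that~\eqref{Eq:RGE} is equivalent to
\be
(1/\gamma_i)^{\cdot}=b_i,\qquad
\dot\cY=\cY\,(G-6\cY),\qquad
(m_{H_u}^2)^{\cdot}=-3[\cY]_{\eta\bar\eta}+\dots,\qquad
(\ln|\mu|^2)^{\cdot}=-3[\cY]_0+\dots
\label{Eq:superRGE}
\ee

The saxion enters in two ways. First, it moves the threshold at which $b_3$
changes from $-2$ to $-3$. No other one-loop beta function changes there,
apart from that of $M_3$, and $M_3/g_3^2$ is constant on both sides. A shift
$\delta=\sigma/\fax$ therefore changes $1/g_3^2$ at any lower scale by
$-\delta/8\pi^2$ and leaves $M_3/g_3^2$ fixed.

Second, the auxiliary field of the axion multiplet depends on the saxion,
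with a slope given by the axino mass~\cite{BBCS}. We repeat the short
argument. Let the heavy quark mass be $m_Qe^{\cA}$, where the chiral
superfield $\cA$ has the fermion $\psi$ and the auxiliary field $F$. The PQ
symmetry allows the K\"ahler potential
$K_0+(\theta^2K_1+\mathrm{h.c.})+\theta^2\bar\theta^2K_2$, where the $K_n$
are functions of $X=\cA+\cA^\dagger$. The Lagrangian contains
\be
K_0''|F|^2+\left[K_1'F^*-\tfrac12\left(K_0'''F+K_1''\right)\bar\psi\bar\psi
+\mathrm{h.c.}\right].
\ee
Hence $F=-K_1'/K_0''$ and $\maxino=|K_0'''F+K_1''|/K_0''=|dF/dX|$. The
threshold adds $-X/16\pi^2$ to $1/\gamma_3$, with $\eta$ in the role of
$\theta^2$, and the lowest component of $X$ is $2\delta$. With
$D=8\pi^2\,\partial/\partial\delta$, the two effects combine to
\be
D\gamma_3=\gamma_3^2\,(1+\hat m\eta+\hat m^*\bar\eta),\qquad
|\hat m|=\maxino .
\label{Eq:Dgamma}
\ee
The other MSSM parameters at $\ell=0$ do not depend on $\delta$ at this
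order.

\subsection{Solution}

With $P(\ell)=\exp\int_0^\ell G$, Eq.~\eqref{Eq:superRGE} is solved by
\be
\cY(\ell)=\frac{\cY(0)P(\ell)}{1+6\cY(0)\int_0^\ell P},\qquad
6\int_0^L\cY=\ln\left(1+6\cY(0)\int_0^LP\right).
\ee
Apply $D$ to the second relation, use
$DP(\ell)=\frac{16}{3}P(\ell)\int_0^\ell D\gamma_3$, and eliminate $\cY(0)$
with the first. This gives
\be
\cW\equiv D\left(6\int_0^L\cY\right)
=32\,\cY(L)\,(1+\hat m\eta+\hat m^*\bar\eta)
\int_0^L\!d\ell\int_0^\ell\!d\ell'\,
\gamma_3^2(\ell')\,e^{-\int_\ell^LG},
\label{Eq:W}
\ee
in which the high-scale boundary values no longer appear. By
Eq.~\eqref{Eq:superRGE},
\be
\kappa=\frac{Dm_H^2}{8\pi^2}
=-\frac{[\cW]_{\eta\bar\eta}+|\mu|^2[\cW]_0}{16\pi^2}.
\ee
Write the integrand of~\eqref{Eq:W}, including its prefactors, as $e^\phi$.
Then $[e^\phi]_{\eta\bar\eta}
=[e^\phi]_0\left([\phi]_{\eta\bar\eta}+|[\phi]_\eta|^2\right)$. The four
factors contribute to $([\phi]_\eta,[\phi]_{\eta\bar\eta})$ the amounts
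\be
(-A_t,\;\Sigma),\qquad
(\hat m,\;-\maxino^2),\qquad
\left(2M_3(\ell'),\;2|M_3(\ell')|^2\right),\qquad
\left(-I_1(\ell),\;-2I_2(\ell)\right),
\ee
where $I_1(\ell)=\int_\ell^L\sum_ic_ig_i^2M_i$ and
$I_2(\ell)=\int_\ell^L\sum_ic_ig_i^2|M_i|^2$. Parameters without an argument
are taken at $\ell=L$, except inside integrals over the scale. We obtain
$\kappa=-k\cM^2$ with
\begin{align}
k&=\frac{2y_t^2}{\pi^2}\int_0^L\!d\ell\int_0^\ell\!d\ell'\,
g_3^4(\ell')\,\exp\left(-\int_\ell^L\sum_ic_ig_i^2\right),
\label{Eq:kexact}\\
\cM^2&=\mstops+m_H^2-\maxino^2
+2\left\langle|M_3(\ell')|^2-I_2(\ell)\right\rangle
+\left\langle\left|A_t+I_1(\ell)-2M_3(\ell')-\hat m\right|^2\right\rangle .
\label{Eq:Mexact}
\end{align}
The brackets denote the average with the positive weight
in~\eqref{Eq:kexact}. Electroweak symmetry breaking makes $m_H^2$ of order
$m_Z^2$, and we drop it.

The lowest order in $L$ can be checked directly from~\eqref{Eq:RGE}. For
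real parameters and $\hat m=0$ one has $Dy_t^2=\frac{16}{3}y_t^2g_3^4\ell$,
$D\Sigma=32g_3^4M_3^2\ell$, and $DA_t=-\frac{32}{3}g_3^4M_3\ell$. Inserting
these into the equations for $m_{H_u}^2$ and $|\mu|^2$ gives
\be
\kappa=-\frac{y_t^2g_3^4L^2}{\pi^2}
\left(\mstops+m_H^2+A_t^2-4A_tM_3+6M_3^2\right),
\ee
in agreement with Eqs.~\eqref{Eq:kexact} and~\eqref{Eq:Mexact}.

\subsection{Bounds}

For $\MS\ge2~\TeV$ and $m_Q\le10^{12}\,\GeV$, one-loop running of the
measured gauge couplings gives
\be
\begin{gathered}
L\le0.26,\qquad z=(1+3g_3^2L)^{-1}\ge0.55,\qquad
g_2^2(\ell)\le0.45,\qquad g_1^2(\ell)\le0.36,\\
|M_2(\ell)|\le1.12|M_2|,\qquad |M_1(\ell)|\le1.61|M_1| .
\end{gathered}
\label{Eq:ranges}
\ee
Substitute $u=g_3^2(\ell)/g_3^2(L)$ and $u'=g_3^2(\ell')/g_3^2(L)$, so that
$z\le u'\le u\le1$ and $M_3(\ell')=u'M_3$. Then
\be
k=\frac{2y_t^2}{9\pi^2}\int_z^1\!du\int_z^u\!du'\,u^{-2/9}\,h(u),\qquad
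h=\exp\left[-\int_\ell^L\left(3g_2^2+\tfrac{13}{15}g_1^2\right)\right],
\label{Eq:ku}
\ee
where $h\le1$ increases with $u$. The length $L-\ell=(1/u-1)/3g_3^2$ is
convex in $u$ and lies below its chord,
\be
L-\ell\le L\,\frac{1-u}{1-z}.
\label{Eq:chord}
\ee

The factor $\lambda$ in~\eqref{Eq:kappa} is the mean of $u^{-2/9}h$ with a
density proportional to $u-z$. Hence $\lambda\le z^{-2/9}<1.15$. With this
density, Eq.~\eqref{Eq:chord} shows that the mean of $L-\ell$ is at most
$L/3$. Jensen's inequality and~\eqref{Eq:ranges} then give
$\lambda\ge e^{-1.67L/3}>0.86$.

With the full weight in~\eqref{Eq:ku}, the density of $u$ is proportional to
$(u-z)^{7/9}$ times the increasing function $(1-z/u)^{2/9}h(u)$. Multiplying
a density by an increasing function can only raise its mean. Since $u'$ is
uniform on $[z,u]$,
\be
\langle u\rangle\ge z+\tfrac{16}{25}(1-z)\ge0.838,\qquad
\langle u'\rangle=\tfrac12\left(z+\langle u\rangle\right)\ge0.694,\qquad
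\langle L-\ell\rangle\le\tfrac{9}{25}L\le0.094 .
\ee
The gluino part of $2I_2$ is $\frac{16}{9}(1-u^2)|M_3|^2$. The coefficient
of $|M_3|^2$ in the first average of~\eqref{Eq:Mexact} is therefore
\be
2\langle u'^2\rangle-\tfrac{16}{9}\left(1-\langle u^2\rangle\right)
\ge2(0.694)^2-\tfrac{16}{9}\left(1-0.838^2\right)>0.43 .
\ee
By~\eqref{Eq:ranges}, the electroweak part of $2\langle I_2\rangle$ is at
most
\be
0.094\left(3.39|M_2|^2+1.62|M_1|^2\right)\le0.32|M_2|^2+0.16|M_1|^2 .
\ee
The second average in~\eqref{Eq:Mexact} is at least
$|A_t-\bar A-\hat m|^2$, where $\bar A=\langle2M_3(\ell')-I_1(\ell)\rangle$.
This proves Eq.~\eqref{Eq:Mbound}. The gluino part of $\bar A$ is
$[z+\langle u\rangle-\frac{16}{9}(1-\langle u\rangle)]M_3$, which is about
$1.2M_3$ for $z\approx0.6$.

%______________________________________________
\section{Lower Limits on the Visible Width}
\label{App:width}

We insert the lowest-order partial widths of an SM Higgs
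boson~\cite{Djouadi} into Eq.~\eqref{Eq:rH}. A fermion with $N_c$ colors,
mass $m_f$, and velocity $\beta_f$ gives
\be
r_f=\frac{4N_c\,\kappa^2m_f^2\beta_f^3}{\ms^2\,(\ms^2-m_h^2)^2}.
\ee
On-shell $W$ and $Z$ pairs give
\be
r_V=\frac{\kappa^2\left[2\varphi(m_W^2/\ms^2)+\varphi(m_Z^2/\ms^2)\right]}
{(\ms^2-m_h^2)^2},\qquad
\varphi(\xi)=\sqrt{1-4\xi}\,\left(1-4\xi+12\xi^2\right).
\ee
We treat four mass intervals and quote $r/\kappa^2$ in units of
$10^{-10}\,\GeV^{-4}$. Equation~\eqref{Eq:rlow} corresponds to the value
$1.6$.

(i) For 4--15~GeV we keep $\tau^+\tau^-$ and use
$(\ms^2-m_h^2)^2\le m_h^4$. The function $\beta_\tau^3/\ms^2$ has a single
maximum, so its minimum lies at an endpoint. The endpoints give $3.1$ and
$2.1$.

(ii) For 15--144~GeV we keep $b\bar b$. The running mass satisfies
$m_b^2\beta_b^3\ge(2.75~\GeV)^2$, and the remaining QCD correction is
positive. For $\ms^2\le\frac43m_h^2$ one has
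$\ms^2(\ms^2-m_h^2)^2\le\frac{4}{27}m_h^6$. This gives
$81\,(2.75~\GeV)^2/m_h^6$, which equals $1.6$.

(iii) For 144--200~GeV we use the tabulated width~\cite{LHCXS}, which is
dominated by weak boson pairs and increases with the mass. It exceeds $10$,
$17$, $80$, and $600~\MeV$ at $144$, $150$, $160$, and $180~\GeV$. On each
subinterval we take $\Gamma_h$ at the lower end and the denominator
of~\eqref{Eq:rH} at the upper end. The result is always above $2.5$.

(iv) Above $200~\GeV$ we keep $r_V$. The combination $r_V\ms^4/\kappa^2$
equals $2.9$ at $200~\GeV$, has a minimum of $2.76$ near $270~\GeV$, and
tends to $3$. This gives Eq.~\eqref{Eq:rhigh}, which implies
Eq.~\eqref{Eq:rlow} up to $360~\GeV$.

%______________________________________________
\section{Bounds on \boldmath$\Delta$ and $\dN$}
\label{App:Neff}

Consider a Universe that is initially radiation dominated and contains
non-relativistic saxions, and possibly heavy axinos that decay into the
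plasma. Let $\Gamma_\sigma=(x^2+r)\Gamma_0$ and $\tau=\Gamma_\sigma t$, and
let $B=r/(x^2+r)$ be the visible branching ratio. Let $R$ be the scale
factor, and let $q$ be $R^4$ times the total radiation density, normalized
to $q(0)=1$. Finally let $w\propto R^2$, normalized so that $w(0)=0$ and
$w'(0)=1$, where a prime now denotes $d/d\tau$. For constant $g_*$, the
Friedmann equation and energy conservation read
\be
w'^2=q+\epsilon\sqrt w,\qquad
q'=-\epsilon'\sqrt w,\qquad
\epsilon(\tau)=\epsilon_\sigma e^{-\tau}
+\epsilon_{\axino}\,e^{-\tau\Gamma_{\axino}/\Gamma_\sigma}.
\label{Eq:system}
\ee
Here $\epsilon_j=4m_jY_j/(3T_\sigma)$, and
\be
T_\sigma=\left(\frac{90}{\pi^2g_*}\right)^{1/4}
\left(\frac{\Gamma_\sigma M_{\mathrm P}}{2}\right)^{1/2},\qquad
M_{\mathrm P}=2.44\times10^{18}\,\GeV,
\ee
is the temperature that a pure radiation Universe would have at $\tau=1$.

Differentiating the first equation in~\eqref{Eq:system} and using the second
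gives
\be
w''=\frac{\epsilon}{4\sqrt w}\ge0 .
\ee
Thus $w\ge\tau$, so $w''$ is integrable, and $w'$ increases from $1$ to the
finite limit $\sqrt{q(\infty)}$. Write $q(\infty)=1+p$ with
$p=p_\sigma+p_{\axino}$, the sum of the radiation released by the two
species. Then $\tau\le w\le\tau\sqrt{1+p}$. Since
$p_\sigma=\epsilon_\sigma\int_0^\infty\sqrt w\,e^{-\tau}d\tau$,
\be
E\le p_\sigma\le E\,(1+p)^{1/4},\qquad
E=\frac{\sqrt\pi}{2}\epsilon_\sigma
=\frac{0.062\,g_*^{1/4}f_{11}}{\sqrt{x^2+r}}
\left(\frac{100~\GeV}{\ms}\right)^{1/2}
\left(\frac{Y_\sigma}{10^{-3}}\right).
\label{Eq:E}
\ee
After the decays, the ratio of axions to visible radiation is
\be
\frac{\rho_a}{\rho_{\mathrm{vis}}}
=\frac{(1-B)\,p_\sigma}{1+Bp_\sigma+p_{\axino}}
\le(1-B)\,E\,\frac{(1+p)^{1/4}}{1+Bp}.
\label{Eq:ratio}
\ee
Entropy conservation down to neutrino decoupling gives
$\dN^\sigma=\frac{43}{7}(10.75/g_*)^{1/3}\rho_a/\rho_{\mathrm{vis}}$. The
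middle expression in~\eqref{Eq:ratio} is less than $(1-B)/B=x^2/r$, which
proves Eq.~\eqref{Eq:Nany}.

For $B\ge1/4$, that is, for $x^2\le3r$, we have
$(1+p)^{1/4}\le1+p/4\le1+Bp$. The ratio is then at most $(1-B)E$, which is
the first case of Eq.~\eqref{Eq:Nbound}. For $B<1/4$ we use the weighted
inequality of arithmetic and geometric means,
\be
1+Bp=\tfrac34\cdot\tfrac43(1-B)+\tfrac14\cdot4B(1+p)
\ge\frac{4}{3^{3/4}}\,(1-B)^{3/4}B^{1/4}(1+p)^{1/4}.
\ee
Let $E_0=E/\sqrt B$ be the value of $E$ at $x=0$. The ratio is at most
$\frac14\,3^{3/4}[B(1-B)]^{1/4}E_0\le\frac38E_0$, which is the second case.

Without heavy axinos $p=p_\sigma$, and the dilution factor obeys
\be
\Delta=(1+Bp)^{3/4}\le(1+p_*)^{3/4},\qquad p_*=E\,(1+p_*)^{1/4},
\label{Eq:Delta}
\ee
because $p/(1+p)^{1/4}$ is increasing. The small-$x$ example in
Sect.~\ref{Sec:ACDM} has $E<1.37$ and $p_*<1.8$. The last column of
Table~\ref{Tab:TR} has $E\lesssim0.06$.

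%______________________________________________
\section{Description of Omitted Effects}
\label{App:Changes}

The inequalities for $\kappa$ hold at leading logarithmic order. Two-loop
running and threshold corrections have one power of $\ln(m_Q/\MS)\approx16$
less, and we have not calculated them. We also omit the SM running below
$\MS$ and terms suppressed by $1/\tan\beta$, $y_b^2/y_t^2$, or
$\ms^2/\MS^2$. If these effects lowered $|\kappa|$ by as much as 30\%, the
last column of Table~\ref{Tab:TR} would read $1.0$, $2.0$, and $2.8$.

Direct K\"ahler couplings between the PQ and Higgs fields at a mediation
scale $\Lambda$ contribute to $\kappa$ at order $\MS^2\fax^2/\Lambda^2$.
They are small for $\Lambda\gg40\fax$. Models with a lower mediation scale,
or with the KSVZ quarks as the main messengers, need a separate calculation.

The relation $\ms=\mg$ is used only in the examples.
Equations~\eqref{Eq:Nbound}, \eqref{Eq:Nany}, and
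\eqref{Eq:kappa}--\eqref{Eq:rhigh} do not rely on it. The bounds on $\dN$
require $T_\sigma$ to lie well below $\ms$ and the electroweak scale, so
that the vacuum widths apply and inverse decays are unimportant during the
decay. This is satisfied in our examples.

Finally, Eq.~\eqref{Eq:Ncap} and Table~\ref{Tab:TR} include only saxions
produced as thermal particles, as in Ref.~\cite{GS}. An initial
displacement, or one induced by the thermal potential~\cite{BHLR,MT}, adds a
model-dependent condensate. Its perturbative decay is covered by
Eq.~\eqref{Eq:Nbound} with the total yield, and by Eq.~\eqref{Eq:Nany} for
any yield.

\end{document}
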